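\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dt}{{\Delta t}}
\newcommand{\DB}{{\Delta B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fcal}{\mathscr{F}}
\newcommand{\scl}{\mathcal{S}}
\newcommand{\sstr}{\mathcal{D}}
\newcommand{\zon}{\mathcal{C}}
\newcommand{\kin}{\mathcal{K}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\nO}[2]{\bigl\lVert#1\bigr\rVert_{L^{#2}(\Omega)}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{estimate}{Estimate}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
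\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Splitting of optimal order for balance laws]
{Splitting methods of optimal order for\\
one-dimensional stochastic balance laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that splitting methods for one-dimensional scalar balance laws
keep an order of accuracy greater than one after shocks have formed.
The flux is smooth but need not be convex, and the initial function is
only of bounded variation. For a nonlinear multiplicative It\^o noise,
a method with three conservation law solves per time step has mean
$L^1$ error $O(\Dt^{3/2}\abs{\log\Dt}^{1/2})$. For a deterministic
source, Strang splitting has $L^1$ error $O(\Dt^2)$. Neither exponent
can be improved by any splitting method, even one that knows the whole
Brownian path. The proof couples two front tracking approximations and
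measures the distance from their relative displacement to a convex set
that absorbs the errors made at wave interactions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Scalar conservation laws with random forcing have a well-developed
existence and uniqueness theory \cite{BVW,CDK,DV,FN,KS17}. Much less is
known about how fast their solutions can be approximated. Shocks form
in finite time, the Taylor expansions behind the classical order
conditions lose their meaning, and the rates delivered by entropy
methods lie far below the formal orders of the schemes.

We study this question for operator splitting applied to
\begin{equation}\label{eq:SBL}
 du+\partial_xf(u)\,dt=\sigma(u)\,dB,\qquad u(0)=u_0,
\end{equation}
and to its deterministic counterpart
\begin{equation}\label{eq:BL}
 \partial_tu+\partial_xf(u)=g(u),\qquad u(0)=u_0,
\end{equation}
for $x\in\R$ and $0<t\le T$. Here $B$ is a real Brownian motion on a
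stochastic basis $(\Omega,\fcal,\{\fcal_t\},P)$ satisfying the usual
conditions, and $u_0$ is a deterministic function of finite total
variation. We assume throughout that
\begin{equation}\label{eq:ass}
 f',\ \sigma,\ g\ \text{ are smooth and bounded, with bounded
 derivatives of all orders.}\tag{$\mathcal A$}
\end{equation}
No convexity or nondegeneracy is required of $f$.

Splitting for \eqref{eq:SBL} was introduced by Holden and Risebro
\cite{HR97}, and Bauzet \cite{Bauzet} proved convergence to the entropy
solution. Karlsen and Storr{\o}sten \cite{KS18} obtained the error
bound $O(\Dt^{1/3})$ for Godunov splitting, in any space dimension.
Their paper is the starting point of this one. Finite volume methods
are shown to converge in \cite{BCG,DoV}, and the rate $1/2$ in the mesh
size is proved in \cite{KMV} for a time-continuous difference scheme.
Total variation bounds for discontinuous Galerkin methods were found
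recently in \cite{LSX}. For \eqref{eq:BL}, Tang and Teng \cite{TT}
bounded the splitting error by $O(\Dt^{1/2})$, and Langseth, Tveito,
and Winther \cite{LTW} obtained $O(\Dt)$; see also \cite{HKLR}. Strang
splitting \cite{Strang} is widely used because it has order two on
smooth solutions. For neither equation are we aware of an earlier
splitting estimate of order greater than one that holds for general
$BV$ entropy solutions.

Our first result concerns \eqref{eq:SBL}. Foster, dos Reis, and Strange
\cite{FRS} designed a splitting of strong order $3/2$ for stochastic
ordinary differential equations with smooth vector fields. Applied to
\eqref{eq:SBL}, each of its steps uses two Gaussian variables, three
conservation law solves, and a few scalar ODE flows. We prove that
\[
 \max_nE\norm{u(t_n)-u^n}_{1,\phi}
 \le C\Dt^{3/2}\bigl(1+\abs{\log\Dt}\bigr)^{1/2},
\]
where $\norm{\cdot}_{1,\phi}$ is the weighted $L^1$ norm of \cite{KS18}
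(Theorem~\ref{thm:stoch}). Our second result is that Strang splitting
for \eqref{eq:BL} satisfies
\[
 \max_n\norm{u(t_n)-u^n}_{L^1(\R)}\le C\Dt^2
\]
(Theorem~\ref{thm:det}). The constants depend on $u_0$ only through its
supremum and total variation. Finally, no splitting with $N$
conservation law solves has a worst-case error of smaller order than
$N^{-3/2}$ for \eqref{eq:SBL}, or $N^{-2}$ for \eqref{eq:BL}
(Theorem~\ref{thm:lower}). The optimal exponents in one dimension are
therefore $3/2$ and $2$. We do not know whether the logarithm is
necessary, and our argument covers neither several space dimensions nor
$x$-dependent noise.

We briefly describe the proof. After conjugation with the flow of the
source, as in \cite{FG}, two splitting schemes become conservation laws
whose fluxes are close only after integration in time. The stability
estimate of \cite{LPS} for such perturbations loses a square root. In
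addition, when $\sigma$ is nonlinear, the two laws conserve different
quantities. We work instead with the positions of labelled elementary
waves, as in Bianchini and Modena \cite{BM}, and regard the waves as
sticky particles \cite{BBL,BG,NS}. Three ingredients are added to this
picture. First, each cancellation in one approximation is imposed on
the other, so that both always contain the same waves. Second, we
estimate the distance from the relative displacement of the waves to a
small convex set, rather than its norm. This distance is insensitive to
shocks that merge and split repeatedly. Third, during a time step the
waves are weighted by their strengths at the \emph{end} of the step.
The error caused by the change of conserved quantity is then nearly a
martingale increment.

Section~\ref{sec:prelim} fixes the notation and states the results that
we quote. The schemes are defined in Section~\ref{sec:split}.
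Section~\ref{sec:apriori} introduces the coupled wave systems and
derives a priori estimates for them. These are used in
Section~\ref{sec:comp} to compare two schemes. The three theorems are
proved in Section~\ref{sec:error}, and the appendix contains a routine
estimate for compositions of random maps.

\section{Preliminaries}\label{sec:prelim}
Fix a positive weight $\phi\in C^1(\R)\cap L^1(\R)$ with
$\abs{\phi'}\le C\phi$. Such a weight is bounded. We put
$\norm{u}_{1,\phi}=\int\abs u\phi\,dx$. Given $N\ge1$, let $\Dt=T/N$,
$t_n=n\Dt$, and $E_n=E[\,\cdot\,|\fcal_{t_n}]$. The norm of $C^l$ is
the largest of the supremum norms of the derivatives of order
$0,\dots,l$, taken over $\R$ unless an interval is indicated. The
letters $C,C_p$ stand for deterministic constants that are independent
of all discretization parameters.

Let $\scl(t)$ be the entropy solution operator of
$\partial_tu+\partial_xf(u)=0$, and let $e^{tb}$ be the flow of a
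scalar vector field $b$. Maps of $\R$ act on functions by composition.
For the definition of the stochastic entropy solution of
\eqref{eq:SBL} we refer to \cite{KS17,KS18}. We use it only through the
following convergence result.

\begin{theorem}\label{thm:quoted}
{\rm(i) \cite[Theorem~6.1]{KS18}} Let $u^0=u_0$, and obtain $u^{n+1}$
by applying to $\scl(\Dt)u^n$ the solution map of $dU=\sigma(U)\,dB$
over $[t_n,t_{n+1}]$. Then the entropy solution of \eqref{eq:SBL}
satisfies $E\norm{u(t_n)-u^n}_{1,\phi}\le C\Dt^{1/3}$.

{\rm(ii) \cite{HKLR,LTW,TT}} As $N\to\infty$, the functions
$(e^{\Dt g}\scl(\Dt))^Nu_0$ and
$(e^{\Dt g/2}\scl(\Dt)e^{\Dt g/2})^Nu_0$ converge in
$L^1_{\mathrm{loc}}(\R)$ to the entropy solution of \eqref{eq:BL} at
time $T$.
\end{theorem}

We also use the basic facts of front tracking \cite{Dafermos,HRbook}.
If the flux is piecewise linear and the initial function is a step
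function with values among its nodes, then the entropy solution is
obtained by solving successive Riemann problems. Entropy solutions
contract $L^1$ distances. For data of uniformly bounded variation they
are continuous in $L^1_{\mathrm{loc}}$ with respect to the data (in
$L^1_{\mathrm{loc}}$) and the flux (in the Lipschitz norm).

Besides the Burkholder--Davis--Gundy inequality, we need the dual form
of Doob's inequality,
\begin{equation}\label{eq:dualDoob}
 \nO{\textstyle\sum_nE_nX_n}{2}\le2\nO{\textstyle\sum_nX_n}{2},
 \qquad X_n\ge0.
\end{equation}

\section{Operator splitting}\label{sec:split}
Put $\sstr(\ell)=e^{\ell g/2}\,\scl(\ell)\,e^{\ell g/2}$. Strang
splitting for \eqref{eq:BL} reads
\begin{equation}\label{eq:Strang}
 u^{n+1}=\sstr(\Dt)u^n,\qquad u^0=u_0.
\end{equation}
For \eqref{eq:SBL} we take $g=-\frac12\sigma\sigma'$, the drift of the
Stratonovich form. Let
\[
 \DB_n=B(t_{n+1})-B(t_n),\qquad
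 L_n=\frac1\Dt\int_{t_n}^{t_{n+1}}\bigl(B(t)-B(t_n)\bigr)\,dt
 -\frac12\DB_n .
\]
These are independent centered Gaussian variables with variances $\Dt$
and $\Dt/12$. Hence $\xi_n^\pm=\frac12\DB_n\pm\sqrt3L_n$ are
independent, with variance $\Dt/2$. With $\gamma=(3-\sqrt3)/6$, the
method is
\begin{equation}\label{eq:scheme}
 u^{n+1}=\sstr(\gamma\Dt)\,e^{\xi_n^-\sigma}\,
 \sstr\bigl((1-2\gamma)\Dt\bigr)\,e^{\xi_n^+\sigma}\,
 \sstr(\gamma\Dt)\,u^n,\qquad u^0=u_0 .
\end{equation}
The coefficients are those of the introductory example in \cite{FRS}.

We shall compare each method with itself at half the step size, so it
is convenient to have a common notation.

\begin{definition}\label{def:scheme}
A \emph{scheme} consists, for each $n$, of a deterministic partition
$t_n=t_{n,0}<\dots<t_{n,\nu}=t_{n+1}$ with $\nu\le6$, and of possibly
random maps $\kappa_0,\dots,\kappa_\nu$ of $\R$, called \emph{kicks},
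with $\norm{\kappa_j-\id}_{C^4}\le\frac12$. It produces $u^0=u_0$ and
\[
 u^{n+1}=\kappa_\nu\,\scl(t_{n,\nu}-t_{n,\nu-1})\,\kappa_{\nu-1}\cdots
 \kappa_1\,\scl(t_{n,1}-t_{n,0})\,\kappa_0\,u^n .
\]
\end{definition}

For $t\in(t_{n,j},t_{n,j+1})$, denote the past and future kicks of the
step by $\Gamma_t=\kappa_j\circ\dots\circ\kappa_0$ and
$\Psi_t=\kappa_\nu\circ\dots\circ\kappa_{j+1}$, and let
$\Gamma^n=\Psi_t\circ\Gamma_t$. Put $\Phi_0=\id$,
$\Phi_{n+1}=\Gamma^n\circ\Phi_n$, and
\[
 \lambda_t=f'\circ\Gamma_t,\qquad
 k_t=\frac{\Psi_t''}{\Psi_t'}\circ\Gamma_t .
\]
Consider two schemes with the same $\Dt$, the second marked by tildes.
Let $H_n$ be the sum of $\norm{\kappa-\id}_{C^4}$ over the kicks of
both in step $n$. Any composition $G$ of consecutive kicks of that step
satisfies $\norm{G-\id}_{C^4}\le CH_n$ and $1/C\le G'\le C$. Therefore
\begin{equation}\label{eq:lk}
 \norm{\lambda_t-f'}_{C^1}+\norm{k_t}_{C^1}\le CH_n,
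\end{equation}
and likewise with tildes. The \emph{defects} of the pair are
\[
 \tilde\Gamma^n-\Gamma^n\in C^3,\qquad
 \int_{t_n}^{t_{n+1}}(\tilde\lambda_t-\lambda_t)\,dt\in C^0,\qquad
 \int_{t_n}^{t_{n+1}}(\tilde k_t-k_t)\,dt\in C^0 .
\]
Let $\delta_n$ be the sum of their norms, and $\bar\delta_n$ the sum of
the norms of their expectations.

\begin{definition}\label{def:compatible}
Let $\Dt^{3/2}\le\zeta\le\Dt^{1/2}$. Two schemes are
\emph{$\zeta$-compatible} if the following hold for all $n$ and all
$p<\infty$.
\begin{itemize}
\item[(H1)] The kicks of both schemes in step $n$ are
$\fcal_{t_{n+1}}$-measurable and jointly independent of $\fcal_{t_n}$.
Those belonging to one scheme are mutually independent, and
$\norm{E\kappa-\id}_{C^4}\le C\Dt$ for every kick.
\item[(H2)] $\nO{H_n}{p}\le C_p\Dt^{1/2}$ and
$\Dt\,\nO{\max_nH_n}{p}\le C_p\zeta$.
\item[(H3)] $\nO{\delta_n}{p}\le C_p\zeta\Dt^{1/2}$ and
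$\bar\delta_n\le C\zeta\Dt$.
\end{itemize}
\end{definition}

Conditioning on one kick at a time, (H1) gives
\begin{equation}\label{eq:meanG}
 \norm{EG-\id}_{C^4}\le C\Dt
\end{equation}
for every composition $G$ as above.

\section{A priori estimates}\label{sec:apriori}
Fix two schemes, let $J=[\inf u_0-1,\sup u_0+1]$, and define
\[
 \Lambda_n=1+\max_{l\le n}\Bigl(\norm{\Phi_l}_{C^3(J)}
 +\norm{1/\Phi_l'}_{C^0(J)}+\norm{\tilde\Phi_l}_{C^3(J)}
 +\norm{1/\tilde\Phi_l'}_{C^0(J)}\Bigr).
\]
When working in step $n$, we write $X\lesssim Y$ if
$X\le C\Lambda_n^CY$, and $X=\ocal(Y)$ if $\abs X\lesssim Y$. In
statements about all of $[0,T]$, $\Lambda_n$ is replaced by
$\Lambda_N$. Note that $\Lambda_{n+1}\lesssim1$ in step $n$. The next
result is proved in the appendix.

\begin{proposition}[Flow estimates]\label{prop:flow}
For $\zeta$-compatible schemes and $p<\infty$,
\[
 \nO{\Lambda_N}{p}\le C_p,\qquad
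 \nO{\max_n\norm{\Phi_n-\tilde\Phi_n}_{C^2(J)}}{p}\le C_p\zeta .
\]
\end{proposition}

We now pass to front tracking. For $0<\eta\le\Dt^2\le1$, choose step
functions $u_0^\eta$ with finitely many jumps, values in
$\eta\Z\cap J$, and uniformly bounded variation, such that
$u_0^\eta\to u_0$ in $L^1_{\mathrm{loc}}$. Cut each jump into
\emph{waves} of size $\eta$, labelled $i=1,\dots,M$ from left to right.
Wave $i$ joins the values $v_{i-1}$ and $v_i=v_{i-1}+\eps_i\eta$, where
$\eps_i=\pm1$ is its sign, and $M\eta\le C$. For $y\in\R^M$ and
positive weights $\beta_i$, put
\[
 \norm y_{q,\beta}=\Bigl(\sum_i\beta_i\abs{y_i}^q\Bigr)^{1/q},\qquad
 \norm y_q=\Bigl(\eta\sum_i\abs{y_i}^q\Bigr)^{1/q}.
\]

Let $u_i(t)$ be the image of $v_i$ under all kicks applied up to time
$t$. Values at $t_n$ are always taken between the last kick of step
$n-1$ and the first kick of step $n$, so $u_i^n:=u_i(t_n)=\Phi_n(v_i)$.
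The strength and the free speed of a wave are
\[
 \alpha_i=\abs{u_i-u_{i-1}},\qquad
 a_i=\frac{f(u_i)-f(u_{i-1})}{u_i-u_{i-1}} .
\]
We have $\eta\lesssim\alpha_i\lesssim\eta$, and a kick changes
$\alpha_i$ and $\alpha_ia_i$ by $\ocal(\eta H_n)$.

Initially all waves are \emph{live}. The live waves have nondecreasing
positions $X_i(t)$, and the right state of a live wave $i$ is the left
state of the next live wave, which we call $i^+$. They represent the
function
\[
 U(t,x)=u_{\mathrm{left}}(t)
 +\sum_{i\text{ live}}\eps_i\alpha_i\mathbf 1_{x>X_i(t)},
\]
where $u_{\mathrm{left}}(t)$ is the image of $v_0$. When $i$ and $i^+$
have opposite signs and meet, both are deleted. They span the same
interval of values, so the remaining states still match. Deletions are
made one pair at a time, leftmost first, and before any simultaneous
kick. A deleted wave has speed $s_i=0$ and a frozen position, while
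$u_i$ and $\alpha_i$ continue to follow the kicks.

The speeds $s_i=\dot X_i$ of live waves are found as follows. On each
group of live waves located at one point, plot the partial sums of
$\alpha_ja_j$ against those of $\alpha_j$, and take the slopes of the
lower convex envelope. For either sign, this is the solution of the
Riemann problem for the flux that interpolates $f$ at the current image
of $\eta\Z$. A \emph{front} is a maximal set of live waves with the
same position and speed. Its speed is the $\alpha$-average of the $a_i$
in it. Fronts that collide without any deletion merge into a single
front, so there are only finitely many events.

The central quantity is the height of the graph above its envelope,
\[
 m_i=\sum_{j\le i,\ j\text{ live}}\alpha_j(a_j-s_j),
 \qquad 0\le i\le M .
\]
It is the discrete kinetic defect measure. It vanishes before the first
live wave and from the last one on. For the other live waves,
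\begin{equation}\label{eq:compl}
 m_i\ge0,\qquad
 m_i>0\ \Longrightarrow\ X_i=X_{i^+}\text{ and }s_i=s_{i^+}.
\end{equation}

We run this construction for both schemes with the same labels, and
couple the two systems by one rule: \emph{a pair that is deleted in one
system is deleted at the same time in the other, wherever its two waves
may be.} The speeds are then recomputed. From now on $X,s,m,U$ and
their tilded versions refer to the coupled systems. Put
\[
 Y=\tilde X-X,\qquad
 c_n=\eta\,\#\{\text{waves deleted in }(t_n,t_{n+1}]\},
 \qquad\text{so that}\quad\sum_nc_n\le C .
\]
The forced deletions are paid for by the displacement $Y$ itself.

\begin{lemma}\label{lem:back}
Under {\rm(H1)},
\[
 E\norm{u^N-\tilde u^N}_{1,\phi}\le
 C\liminf_{\eta\downarrow0}E\bigl[\Lambda_N^C\norm{Y(T)}_1\bigr]
 +CE\norm{\Phi_N-\tilde\Phi_N}_{C^0(J)} .
\]
If $\Phi_N=\tilde\Phi_N$, the weight $\phi$ may be omitted.
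\end{lemma}

\begin{proof}
Let $\mathcal T_n$ be step $n$ of the first scheme with the
interpolated fluxes. When a pair $i,j$ is deleted, its positions agree
in one system, so they differ by $\abs{Y_i-Y_j}$ in the other. These
values of $Y$ are frozen afterwards. By $L^1$ contraction and the bound
$\kappa'\le\frac32$,
\[
 \norm{U(t_{n+1})-\mathcal T_nU(t_n)}_{L^1}\lesssim
 \eta\sum_{i\text{ deleted in step }n}\abs{Y_i(T)} .
\]
Each kick is increasing, is independent of $\fcal_{t_n}$ and the
earlier kicks of its scheme, and has $E\kappa'\le1+C\Dt$. Hence
\[
 E_n\norm{\mathcal T_nw-\mathcal T_nw'}_{L^1}
 \le(1+C\Dt)\norm{w-w'}_{L^1}
\]
for $\fcal_{t_n}$-measurable $w,w'$. It follows that
\[
 E\norm{U(T)-\mathcal T_{N-1}\cdots\mathcal T_0u_0^\eta}_{L^1}
 \le CE\bigl[\Lambda_N^C\norm{Y(T)}_1\bigr],
\]
and the same holds for the second scheme. The function
$\Phi_N\circ\tilde\Phi_N^{-1}(\tilde U(T))$ has the same states as
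$U(T)$, so its $L^1$ distance from $U(T)$ is at most
$\sum\alpha_i\abs{Y_i(T)}$. Its uniform distance from $\tilde U(T)$ is
at most $\norm{\Phi_N-\tilde\Phi_N}_{C^0(J)}$. Finally,
$\mathcal T_{N-1}\cdots\mathcal T_0u_0^\eta\to u^N$ in
$L^1_{\mathrm{loc}}$ as $\eta\downarrow0$, and Fatou's lemma applies.
\end{proof}

The growth of the defect measure at collisions is familiar from
interaction estimates, see \cite{BaM,BM}. We need it in pointwise form.

\begin{lemma}\label{lem:m}
In step $n$, each $m_i$ is $\ocal(1)$ and piecewise constant in time.
It does not decrease at a collision. It changes by $\ocal(\eta)$ when a
pair is deleted, and by $\ocal(H_n)$ at a kick.
\end{lemma}

\begin{proof}
For a set $I$ of waves, let $\alpha(I)=\sum_I\alpha_j$ and
$F(I)=\sum_I\alpha_ja_j$. The convex envelope is the lowest chord, so
\[
 m_i=\max\frac{\alpha(I_+)F(I_-)-\alpha(I_-)F(I_+)}
 {\alpha(I_-)+\alpha(I_+)} .
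\]
Here $I_-$ and $I_+$ are the live waves in $(j,i]$ and $(i,l]$. The
maximum is over all $j\le i\le l$ for which $I_-\cup I_+$ lies at one
point, and $0/0=0$. A collision enlarges the admissible family. The
quotient is a Lipschitz function of its four arguments on the cone
$\abs{F(I_\pm)}\le\norm{f'}_\infty\alpha(I_\pm)$, which gives the other
assertions.
\end{proof}

Next we control the changes of speed. Let
\[
 o_n=\sup_t\norm{s(t)-s(t_n)}_2
 +\sup_t\norm{\tilde s(t)-\tilde s(t_n)}_2,
\]
where $t$ runs over $[t_n,t_{n+1}]$, including both sides of each kick.

\begin{proposition}[Quadratic variation of speeds]\label{prop:speed}
For $\zeta$-compatible schemes and $p<\infty$, we have
$\nO{\sum_no_n^2}{p}\le C_p$.
\end{proposition}

\begin{proof}
It suffices to treat the first system. Let $\kin=\sum_i\alpha_is_i^2$.

\textit{1.~Between kicks.} Let $t'<t$ lie in the same substep. We claim
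that
\begin{equation}\label{eq:between}
 \norm{s(t)-s(t')}_{2,\alpha}^2=\kin(t')-\kin(t)+\ocal(c_n).
\end{equation}
Since $s(t)$ is obtained by averaging $a$ over fronts, the left side
equals
\[
 \kin(t')-\kin(t)
 +2\sum_{i\text{ live at }t}s_i(t)\,\alpha_i\bigl(a_i-s_i(t')\bigr).
\]
Sum by parts. The partial sums of $\alpha_i(a_i-s_i(t'))$ over waves
live at $t$ are $m_i(t')+\ocal(c_n)$. They enter only where
$s_i(t)\ne s_{i^+}(t)$, and at the last live wave. There $m_i(t)=0$, so
$0\le m_i(t')\lesssim c_n$ by Lemma~\ref{lem:m}. The variation of
$s(t)$ along the live waves is at most that of $a$. The latter is
$\ocal(1)$, since $\abs{a_i-a_{i^+}}\lesssim\eta$. This proves
\eqref{eq:between}.

\textit{2.~At a kick.} Mark values before and after the kick by $-$ and
$+$. The slopes of a convex envelope solve the monotone least squares
problem. Thus $s^\pm$ maximizes
\[
 Q^\pm(s)=\sum_i\bigl(2\alpha_i^\pm a_i^\pm s_i-\alpha_i^\pm s_i^2\bigr)
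\]
over the cone of vectors that vanish on deleted waves and are
nondecreasing on each group of coincident live waves. The maximum is
$\kin^\pm$. On vectors with entries bounded by $\norm{f'}_\infty$, the
function $Q^+-Q^-$ has Lipschitz constant $\ocal(H_n)$ for
$\norm\cdot_2$. By strong concavity,
\[
 \norm{s^+-s^-}_2^2\lesssim
 \bigl[Q^-(s^-)-Q^-(s^+)\bigr]+\bigl[Q^+(s^+)-Q^+(s^-)\bigr]
 \lesssim H_n\norm{s^+-s^-}_2,
\]
and both brackets are nonnegative. Hence
$\norm{s^+-s^-}_2\lesssim H_n$ and
\begin{equation}\label{eq:kick}
 \kin^+-\kin^-=(Q^+-Q^-)(s(t_n))
 +\ocal\bigl(H_n^2+H_n\norm{s^--s(t_n)}_2\bigr).
\end{equation}

\textit{3.~Summation.} Let
$\hat o_n=\sup_t\norm{s(t)-s(t_n)}_{2,\alpha(t_n)}$. Within a step the
strengths vary by bounded deterministic factors. By \eqref{eq:between},
$\kin$ is nonincreasing on each substep up to $\ocal(c_n)$. So
$\hat o_n^2$ is at most $C$ times the total drop of $\kin$ during the
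substeps, plus $\ocal(H_n^2+c_n)$. Insert \eqref{eq:kick} and use
Young's inequality to get
\[
 \hat o_n^2\le C\bigl(\kin(t_n)-\kin(t_{n+1})+\Upsilon_n\bigr)
 +\ocal(H_n^2+c_n),
\]
where the first terms on the right of \eqref{eq:kick} add up to
\[
 \Upsilon_n=\sum_i\Bigl(2s_i(t_n)\bigl[\alpha_ia_i\bigr]_{t_n}^{t_{n+1}}
 -s_i(t_n)^2\bigl[\alpha_i\bigr]_{t_n}^{t_{n+1}}\Bigr).
\]
The two increments are the integrals of $(f\circ\Gamma^n)'-f'$ and
$(\Gamma^n)'-1$ over the interval between $u_{i-1}^n$ and $u_i^n$. Thus
$\Upsilon_n=\ocal(H_n)$, and $E_n\Upsilon_n=\ocal(\Dt)$ by Taylor's
formula, \eqref{eq:meanG}, and (H2). By Proposition~\ref{prop:flow} and
the Burkholder--Davis--Gundy inequality, $\sum_n\Upsilon_n$ has bounded
moments of all orders. So does $\sum_nH_n^2$. Summing over $n$ finishes
the proof.
\end{proof}

\section{Comparison of two schemes}\label{sec:comp}
The purpose of this section is to prove the following result.

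\begin{proposition}\label{prop:comp}
If two schemes are $\zeta$-compatible, then
$E\norm{u^N-\tilde u^N}_{1,\phi}\le C\zeta$.
\end{proposition}

Here is the idea. During a step, $Y$ changes through a free
displacement and through contact forces between neighbouring waves. The
free displacement has size $\Dt H_n$ inside the step, and is much
smaller at its end. The contact forces respond to the intermediate
values, which spoils this cancellation. However, the free displacement
is Lipschitz in the wave label, and the next lemma shows that the
response to such displacements does not accumulate.

For positive weights $\beta$ and $A\ge0$, define the compact convex set
\[
 \zon(\beta,A)=\Bigl\{z:\ z_i=\sum_j\beta_jb_{ij},\quad
 b_{ij}=-b_{ji},\quad\abs{b_{ij}}\le A\Bigr\}.
\]
Let $\dist_{q,\beta}$ denote distance in the norm
$\norm\cdot_{q,\beta}$.

\begin{lemma}\label{lem:key}
Let $1\le q\le2$. Suppose that $y(t)$ is Lipschitz and that, for almost
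every $t$,
\[
 \beta_i\dot y_i=\beta_i\rho_i+\sum_j(\mu_{ij}-\mu_{ji}),
\]
where $\rho$ is bounded, $\mu_{ij}\ge0$, and $\mu_{ij}=0$ whenever
$y_i-y_j>A(\beta_i+\beta_j)$. Then, for $t'<t$,
\[
 \dist_{q,\beta}\bigl(y(t),\zon(\beta,A)\bigr)\le
 \dist_{q,\beta}\bigl(y(t'),\zon(\beta,A)\bigr)
 +\int_{t'}^t\norm\rho_{q,\beta}\,dr .
\]
\end{lemma}

\begin{proof}
By continuity in $q$ we may assume $q>1$. Let $z$, with matrix $b$, be
the point of $\zon(\beta,A)$ nearest to $y$, let $d$ be the distance,
and put $p_i=\operatorname{sign}(y_i-z_i)\abs{y_i-z_i}^{q-1}$. The
convex function $y\mapsto d^q/q$ is differentiable, with gradient
$(\beta_ip_i)$. The point $z$ maximizes
\[
 \sum_i\beta_ip_iz_i=\frac12\sum_{i,j}\beta_i\beta_j(p_i-p_j)b_{ij}
\]
over $\zon(\beta,A)$, with $p$ held fixed. Hence $b_{ij}=A$ whenever
$p_i>p_j$.

Suppose $p_i>p_j$. For every $l$, either $p_l<p_i$ and $b_{il}=A$, or
$p_l>p_j$ and $b_{jl}=-A$. Thus $b_{il}\ge b_{jl}$, and the difference
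is $A$ for $l=i$ and $l=j$. It follows that
$y_i-y_j>z_i-z_j\ge A(\beta_i+\beta_j)$, so $\mu_{ij}=0$. Consequently,
\[
 \frac{d}{dt}\frac{d^q}q=\sum_i\beta_ip_i\rho_i
 +\sum_{i,j}\mu_{ij}(p_i-p_j)\le d^{q-1}\norm\rho_{q,\beta}.\qedhere
\]
\end{proof}

Fix a step $n$. For \emph{both} systems we use the weights
$\beta=\alpha(t_{n+1})$ of the first one. Put
\[
 \theta_n=\eta+\norm{\Phi_n-\tilde\Phi_n}_{C^2(J)}
 +\norm{\Phi_{n+1}-\tilde\Phi_{n+1}}_{C^2(J)} .
\]
Call a wave a \emph{survivor} if it is live at $t_{n+1}$, and let
\[
 m_i^\circ(t)=\sum_{j\le i,\ j\text{ survivor}}\alpha_j(a_j-s_j)(t)
 =m_i(t)+\ocal(c_n).
\]
Define $\tilde m_i^\circ$ in the same way. For $i$ live at $t_n$, the
free displacement still to come at time $t$ is
\begin{equation}\label{eq:Z}
 Z_i(t)=\int_t^{t_{n+1}}\Bigl((\tilde\lambda_r-\lambda_r)(u_i^n)
 +\eps_i\tilde k_r(u_i^n)\,\tilde m_i^\circ(r)
 -\eps_ik_r(u_i^n)\,m_i^\circ(r)\Bigr)dr .
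\end{equation}
For other $i$ let $Z_i=0$, and write $Z^n=Z(t_n)$.

Suppose that at some time in the step $i$ and $j$ are consecutive live
waves of the same sign. Then $\abs{u_i^n-u_j^n}\lesssim\eta$. No label
strictly between them is a survivor, so
$\abs{m_i^\circ-m_j^\circ}+\abs{\tilde m_i^\circ-\tilde m_j^\circ}
\lesssim\eta$ throughout the step. Put $A_0=0$ and
$A_{n+1}=\max\{A_n,C\Lambda_n^C\Dt H_n\}$, with $C$ large. By
\eqref{eq:lk}, for all $t$ in the step,
\begin{equation}\label{eq:ZLip}
 \max_l\abs{Z_l(t)}\le A_{n+1},\qquad
 \abs{Z_i(t)-Z_j(t)}\le A_{n+1}(\beta_i+\beta_j).
\end{equation}

We define corrected displacements $y^n$ recursively, with $y^0=0$.
During step $n$, put $y_i(t)=Y_i(t)+Z_i(t)$ while $i$ is live, and
freeze $y_i$ when $i$ is deleted. For waves deleted in earlier steps,
put $y_i(t)=y_i^n$. Let $y^{n+1}=y(t_{n+1})$. Then $y_i^n=Y_i(t_n)$ for
live $i$, and
\begin{equation}\label{eq:yY}
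 y(t_n)=y^n+Z^n,\qquad\abs{y_i(t)-Y_i(t)}\le A_{n+1}.
\end{equation}

\begin{lemma}[One step]\label{lem:step}
For any two schemes, $1\le q\le2$, and $t\in[t_n,t_{n+1}]$,
\[
 \dist_{q,\beta}\bigl(y(t),\zon(\beta,A_{n+1})\bigr)\le
 \dist_{q,\beta}\bigl(y^n+Z^n,\zon(\beta,A_{n+1})\bigr)+r_n,
\]
where $0\le r_n\lesssim\Dt(\theta_n+H_nc_n)$.
\end{lemma}

\begin{proof}
Consider either system at a time without events, omitting tildes. Let
$R$ be the map that undoes all kicks applied so far and then applies
the map $\Phi_{n+1}$ of the first scheme. Then
$\beta_i=\abs{R(u_i)-R(u_{i-1})}$. On the relevant range, the first
three derivatives of $R$, as well as $1/R'$, are $\ocal(1)$. Put
$\hat m_i=R'(u_i)m_i\ge0$. For live $i$,
\begin{align*}
 \hat m_i-\hat m_{i-1}
 &=R'(u_i)\alpha_i(a_i-s_i)+\bigl(R'(u_i)-R'(u_{i-1})\bigr)m_{i-1}\\
 &=\beta_i\Bigl(f'(u_i)-s_i+\eps_i\frac{R''}{R'}(u_i)\,m_i
 +\ocal(\eta)\Bigr).
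\end{align*}
Since states match, $\hat m_{i-1}$ is the value of $\hat m$ at the
preceding live wave, or zero if there is none.

For the first system, $R=\Psi_t$. Hence $f'(u_i)=\lambda_t(u_i^n)$ and
$(R''/R')(u_i)=k_t(u_i^n)$. For the second,
$R=\Phi_{n+1}\circ\tilde\Phi_{n+1}^{-1}\circ\tilde\Psi_t$ and
$\tilde u_i^n=u_i^n+\ocal(\theta_n)$. So the corresponding quantities
are $\tilde\lambda_t(u_i^n)$ and $\tilde k_t(u_i^n)$, up to
$\ocal(\theta_n)$. Write $\hat m^{(1)},\hat m^{(2)}$ for $\hat m$ in
the two systems. Subtracting and using \eqref{eq:Z}, we find for live
$i$ that
\[
 \beta_i\dot y_i=\bigl(\hat m^{(1)}_i-\hat m^{(1)}_{i-1}\bigr)
 -\bigl(\hat m^{(2)}_i-\hat m^{(2)}_{i-1}\bigr)
 +\beta_i\,\ocal(\theta_n+H_nc_n).
\]
This is the equation of Lemma~\ref{lem:key}, with
$\mu_{i,i^+}=\hat m_i^{(1)}$ and $\mu_{i^+,i}=\hat m_i^{(2)}$. If
$\hat m_i^{(1)}>0$, then $X_i=X_{i^+}$ by \eqref{eq:compl}. So the two
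waves have the same sign, and $Y_i\le Y_{i^+}$. By \eqref{eq:ZLip},
$y_i-y_{i^+}\le A_{n+1}(\beta_i+\beta_{i^+})$. The case
$\hat m_i^{(2)}>0$ is symmetric. Thus Lemma~\ref{lem:key} applies.
\end{proof}

For the rest of the section the schemes are $\zeta$-compatible. Put
\[
 e_n=\norm{\tilde s(t_n)-s(t_n)}_2,\qquad
 \omega_n=e_n+o_n+H_n+c_n+\theta_n .
\]
Comparing the defining sums term by term gives, throughout step $n$,
\begin{equation}\label{eq:mosc}
 \abs{m_i^\circ(t)-m_i(t_n)}+\abs{\tilde m_i^\circ(t)-m_i(t_n)}
 \lesssim\omega_n .
\end{equation}

\begin{estimate}\label{est:size}
For all $i$, $\abs{Z_i^n}\lesssim\delta_n+\Dt H_n\omega_n$.
\end{estimate}

\begin{proof}
Replace $m_i^\circ$ and $\tilde m_i^\circ$ in \eqref{eq:Z} by
$m_i(t_n)$, using \eqref{eq:lk} and \eqref{eq:mosc}.
\end{proof}

\begin{estimate}\label{est:mean}
For all $i$,
$\abs{E_nZ_i^n}\lesssim\zeta\Dt+E_n[\Dt H_nc_n+\Dt^2\omega_n]$.
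\end{estimate}

\begin{proof}
The factor $k_t$ is nearly centered given the past kicks of its own
scheme. Through the forced deletions, however, $m^\circ(t)$ may depend
on the future ones. We first remove this dependence.

\textit{1.~An adapted system.} Start from the configuration of the
first system at $t_n$. Evolve it with the same kicks and the same
envelope rule, but without any deletions, so that waves of opposite
sign may share a front. Denote the result by $X^\flat,s^\flat,m^\flat$.
It satisfies \eqref{eq:compl}. We claim that
\begin{equation}\label{eq:flat}
 \int_{t_{n,j}}^{t_{n,j+1}}(m_i^\circ-m_i^\flat)\,dt=\ocal(\Dt\,c_n)
 \qquad\text{for all }i,j.
\end{equation}
In what follows, ``live'' refers to the coupled systems. For live $i$,
let $\bar m_i=\min_{i\le l<i^+}m_l^\flat$, with $\bar m=0$ at the two
ends. Then $\bar m_i>0$ implies $X_i^\flat=X_{i^+}^\flat$. Moreover,
$\alpha_i(a_i-s_i^\flat)$ equals the increment of $\bar m$ across wave
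$i$, up to errors whose absolute values add up to $\ocal(c_n)$. Between
events, Lemma~\ref{lem:key} therefore applies to $X-X^\flat$ on the
live waves, with
\[
 q=1,\quad A=0,\quad\beta=\alpha,\quad
 \mu_{i,i^+}=\bar m_i,\quad\mu_{i^+,i}=m_i .
\]
So $\sum_{\text{live}}\alpha_i\abs{X_i-X_i^\flat}$ grows at rate
$\ocal(c_n)$. It does not increase at deletions, and a kick multiplies
it by at most $\frac32$. Hence it is $\ocal(\Dt\,c_n)$. Now
\eqref{eq:flat} follows by integrating
\[
 m_i^\circ-m_i^\flat
 =-\sum_{l\le i,\ l\text{ survivor}}\alpha_l(s_l-s_l^\flat)+\ocal(c_n).
\]

\textit{2.~Conditioning.} Let $\mathscr G_t$ be generated by
$\fcal_{t_n}$ and the kicks in $\Gamma_t$. Then $m^\flat(t)$ is
$\mathscr G_t$-measurable, and $\Psi_t$ is independent of
$\mathscr G_t$. The deterministic function
$\bar k_t=E[\Psi_t''/\Psi_t']$ satisfies
$\norm{\bar k_t}_{C^1}\le C\Dt$, by \eqref{eq:meanG} and (H2). Thus
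\begin{equation}\label{eq:kbar}
 E[k_t|\mathscr G_t]=\bar k_t\circ\Gamma_t=\bar k_t+\ocal(\Dt H_n).
\end{equation}
Evaluate these functions at $u_i^n$ and integrate over the step. Both
$k_t$ and $\bar k_t$ are constant on substeps. Using \eqref{eq:flat}
and \eqref{eq:kbar}, and then \eqref{eq:flat} and \eqref{eq:mosc}, we
obtain
\begin{align*}
 E_n\int k_tm_i^\circ\,dt
 &=E_n\int\bar k_tm_i^\flat\,dt
 +\ocal\bigl(\Dt^{5/2}+\Dt E_n[H_nc_n]\bigr)\\
 &=m_i(t_n)\int\bar k_t\,dt
 +\ocal\bigl(\Dt^{5/2}+E_n[\Dt H_nc_n+\Dt^2\omega_n]\bigr).
\end{align*}
By \eqref{eq:kbar}, we may replace $\int\bar k_t\,dt$ by
$\int Ek_t\,dt$. The same formula holds for the second system, with the
same factor $m_i(t_n)$. Subtract, and use (H3) and
$\Dt^{3/2}\le\zeta$.
\end{proof}

The difference $e_n$ of the speeds is controlled by interpolation
between the displacement and the changes of speed.

\begin{estimate}\label{est:interp}
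With $Y^*=\max_n\norm{Y(t_n)}_2$,
\[
 \Dt^3\sum_ne_n^2\le C\bigl(\Dt^{3/2}Y^*+\Dt^3\bigr)
 \Bigl(1+\sum_no_n^2\Bigr).
\]
\end{estimate}

\begin{proof}
Let $K\ge1$ be an integer. If $n+K\le N$, integration of
$\dot Y=\tilde s-s$ over $[t_n,t_{n+K}]$ gives
\[
 e_n\le\frac{2Y^*}{K\Dt}+\sum_{l=n}^{n+K-1}o_l .
\]
For the at most $K$ remaining indices, $e_n\le C$. Hence
\[
 \Dt^3\sum_ne_n^2\le C\frac{(Y^*)^2}{K^2}
 +CK^2\Dt^3\Bigl(1+\sum_no_n^2\Bigr).
\]
This holds pathwise for all $K$. Take
$K=\lceil(1+Y^*\Dt^{-3/2})^{1/2}\rceil$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
\textit{1.~A recursion.} In step $n$, write $\alpha=\alpha(t_n)$ and
$\norm\cdot=\norm\cdot_{2,\alpha}$. Let
\[
 d_n=\dist_{2,\alpha}\bigl(y^n,\zon(\alpha,A_n)\bigr),\qquad
 d_n^*=\max_{l\le n}d_l .
\]
Choose an $\fcal_{t_n}$-measurable decomposition
$y_i^n=p_i+\sum_j\alpha_jb_{ij}$, with $b$ antisymmetric,
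$\abs{b_{ij}}\le A_n$, and $\norm p=d_n$. The same matrix $b$ defines a
point of $\zon(\beta,A_{n+1})$. By Lemma~\ref{lem:step},
\begin{equation}\label{eq:rec}
 d_{n+1}\le\norm{p+\Xi^n}_{2,\beta}+r_n,\qquad
 \Xi_i^n=Z_i^n-\sum_j(\beta_j-\alpha_j)b_{ij}.
\end{equation}
With deterministic constants,
\begin{equation}\label{eq:ab}
 \abs{\beta_i-\alpha_i}\le CH_n\alpha_i,\qquad
 \abs{E_n\beta_i-\alpha_i}\le C\Dt\,\alpha_i .
\end{equation}
Squaring \eqref{eq:rec} yields
\[
 d_{n+1}^2\le d_n^2+\chi_n
 +C\bigl(H_n^2d_n^2+\norm{\Xi^n}^2+r_n^2+r_nd_n\bigr),
\]
where $\chi_n=\sum_i(\beta_i-\alpha_i)p_i^2+2\sum_i\alpha_ip_i\Xi_i^n$
satisfies
\[
 \abs{\chi_n}\le Cd_n\bigl(H_nd_n+\norm{\Xi^n}\bigr),\qquad
 \abs{E_n\chi_n}\le Cd_n\bigl(\Dt\,d_n+\norm{E_n\Xi^n}\bigr).
\]
All moments are finite, since $\abs{Y_i}\le C$. By the
Burkholder--Davis--Gundy and Young inequalities, and
$E_lH_l^2\le C\Dt$,
\[
 E\max_{j\le n}\Bigl|\sum_{l<j}(\chi_l-E_l\chi_l)\Bigr|
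 \le\tfrac14E(d_n^*)^2
 +CE\sum_{l<n}\bigl(\Dt\,d_l^2+\norm{\Xi^l}^2\bigr).
\]
Sum the recursion, apply Young's inequality to
$d_n^*\sum_l(r_l+\norm{E_l\Xi^l})$, and use Gr\"onwall's inequality.
Since $d_0=0$, this gives
\begin{equation}\label{eq:dstar}
 E(d_N^*)^2\le CE\sum_n\norm{\Xi^n}^2
 +CE\Bigl(\sum_n\bigl(r_n+\norm{E_n\Xi^n}\bigr)\Bigr)^2 .
\end{equation}

\textit{2.~The right-hand side.} By \eqref{eq:ab} and
Estimates~\ref{est:size} and \ref{est:mean},
\begin{align*}
 \norm{\Xi^n}&\lesssim A_nH_n+\delta_n+\Dt H_n\omega_n,\\
 \norm{E_n\Xi^n}&\lesssim(A_n+\zeta)\Dt
 +E_n[\Dt H_nc_n+\Dt^2\omega_n].
\end{align*}
By (H2), (H3), and Proposition~\ref{prop:flow}, the variables
\[
 A_N,\qquad\Dt\max_nH_n,\qquad\max_n\theta_n,\qquad
 \Bigl(\sum_n\delta_n^2\Bigr)^{1/2}
\]
have $L^p(\Omega)$ norms at most $C_p\zeta$. By
Propositions~\ref{prop:flow} and \ref{prop:speed}, and because
$\zeta^2\le\Dt$, the variables $\Lambda_N$, $\sum H_n^2$, $\sum c_n$,
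and $\sum(\omega_n-e_n)^2$ have $L^p(\Omega)$ norms at most $C_p$.

In the term $\Lambda_n^C\Dt^2H_n^2e_n^2$, the factors $\Lambda_n$ and
$e_n$ are $\fcal_{t_n}$-measurable. So $H_n^2$ may be replaced by
$C\Dt$ under the expectation. In the last term of \eqref{eq:dstar},
remove the conditional expectations by \eqref{eq:dualDoob}, and use
$(\Dt^2\sum\omega_n)^2\le T\Dt^3\sum\omega_n^2$. H\"older's inequality
now gives
\[
 E(d_N^*)^2\le C\zeta^2+CE\Bigl[\Lambda_N^C\Dt^3\sum_ne_n^2\Bigr].
\]

\textit{3.~Conclusion.} By \eqref{eq:yY}, $Y^*\lesssim d_N^*+A_N$.
Estimate~\ref{est:interp} and Proposition~\ref{prop:speed} therefore
imply
\[
 E(d_N^*)^2\le C\zeta^2+C\zeta\bigl(E(d_N^*)^2\bigr)^{1/2}.
\]
Hence $E(d_N^*)^2\le C\zeta^2$ and
$E[\Lambda_N^C\norm{Y(T)}_1]\le C\zeta$, uniformly in $\eta$.
Lemma~\ref{lem:back} and Proposition~\ref{prop:flow} complete the
proof.
\end{proof}

\section{Error estimates}\label{sec:error}
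In the two upper bounds it suffices to consider small $\Dt$ and $n=N$,
since the constants are uniform for bounded final times. In this
section $O(\cdot)$ carries a deterministic constant.

\begin{theorem}\label{thm:stoch}
Assume \eqref{eq:ass}, and let $u_0$ have finite total variation. Let
$u$ be the entropy solution of \eqref{eq:SBL}, and let $u^n$ be given
by \eqref{eq:scheme}. Then
\[
 \max_{0\le n\le N}E\norm{u(t_n)-u^n}_{1,\phi}
 \le C\Dt^{3/2}\bigl(1+\abs{\log\Dt}\bigr)^{1/2},
\]
where $C$ depends only on $f,\sigma,T,\phi$, $\norm{u_0}_\infty$, and
the total variation of $u_0$.
\end{theorem}

\begin{proof}
We consider three methods on the grid $\{t_n\}$: the method
\eqref{eq:scheme}, the same method with step $\Dt/2$, and the Godunov
splitting of Theorem~\ref{thm:quoted}(i). Within a step, consecutive
pointwise maps are combined into one kick.

\textit{1.~Truncation.} Replace each Gaussian variable $\xi$ by zero if
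$\abs\xi>\Dt^{1/4}$. In the Godunov splitting, replace the kick by the
identity if $\abs{B-B(t_n)}$ exceeds $\Dt^{1/4}$ during the step. The
probability of a replacement in a given step is $O(e^{-c/\sqrt\Dt})$.
By the maximum principle, the supremum norms of the approximations have
second moments that grow at most polynomially in $N$. So the truncation
changes the errors by $O(\Dt^2)$.

By the representation of Doss \cite{Doss}, the Godunov kick is
$e^{\DB_n\sigma}$ composed with the flow of an ODE over the step. The
vector field of this ODE is the pullback of $g$ by
$e^{(B(t)-B(t_n))\sigma}$. It follows that, for small $\Dt$, all three
truncated methods are schemes in the sense of
Definition~\ref{def:scheme}. They satisfy (H1) because the truncations
are symmetric. Gaussian tail bounds give (H2) whenever
$\zeta\ge\Dt^{3/2}\abs{\log\Dt}^{1/2}$. The defects are bounded, so in
checking (H3) we may disregard the event that a replacement occurs.

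\textit{2.~Halving the step.} We show that the first two schemes are
$\zeta$-compatible with $\zeta=\Dt^{3/2}\abs{\log\Dt}^{1/2}$. Fix a
step, and let $h$ be $\Dt^{1/2}$ plus the absolute values of the six
Gaussian variables used in it. For either scheme, let $w(t)$ be the sum
of the Gaussian variables used in $\Gamma_t$. Let $\tau(t)$ be the
total time for which $g$ acts in $\Gamma_t$, so that $t_n+\tau(t)$ is
the midpoint of the substep containing $t$. Since $1-2\gamma=1/\sqrt3$,
a direct computation gives, for both schemes,
\begin{equation}\label{eq:order}
 \int w\,dt=\int\bigl(B(t)-B(t_n)\bigr)dt,\qquad
 E\int w^2\,dt=\int\tau\,dt=\frac{\Dt^2}2,
\end{equation}
the integrals being over the step. In every $C^l$ norm,
\[
 \Gamma_t=\id+w\sigma+\tfrac12w^2\sigma\sigma'+\tau g+O(h^3),
\]
and $\Psi_t$ has the same expansion with $(\DB_n-w,\Dt-\tau)$ in place
of $(w,\tau)$. Up to $O(h^3)$, the functions $\lambda_t$ and $k_t$ are
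thus linear combinations of $1,\DB_n,\DB_n^2,\Dt,w,w\DB_n,w^2,\tau$,
with fixed functions as coefficients. By \eqref{eq:order}, the last two
defects have the form
\begin{equation}\label{eq:defect}
 G\int(\tilde w^2-w^2)\,dt+O(h^5),
\end{equation}
where $G$ is a fixed bounded smooth function with bounded derivatives.

The map $\Gamma^n$ is the flow of $dU=g(U)\,d\tau+\sigma(U)\,dw$ along
a staircase path from $(0,0)$ to $(\Dt,\DB_n)$, on which
$\int w^j\,d\tau=\int w^j\,dt$. Expand it in iterated integrals, giving
$dw$ weight one and $d\tau$ weight two. The remainder after weight four
is $O(h^5)$. The integrals involving only $dw$ or only $d\tau$ are the
same for both schemes. The remaining ones of weight at most four are
multiples of $\int w^j(\DB_n-w)^l\,d\tau$ with $j+l\le2$. So the first
defect also has the form \eqref{eq:defect}.

By \eqref{eq:order} and \eqref{eq:defect},
$\nO{\delta_n}{p}\le C_p\Dt^2$ and $\bar\delta_n\le C\Dt^{5/2}$, which
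proves (H3). Write $u_\Dt$ for the output of \eqref{eq:scheme} at time
$T$. Proposition~\ref{prop:comp} gives
\begin{equation}\label{eq:dyadic}
 E\norm{u_\Dt-u_{\Dt/2}}_{1,\phi}\le C\Dt^{3/2}\abs{\log\Dt}^{1/2}.
\end{equation}

\textit{3.~The limit.} Now compare \eqref{eq:scheme} with the Godunov
splitting, adding $\sup\abs{B-B(t_n)}$ to $h$. For both,
\[
 \Gamma^n=\id+\DB_n\sigma+\tfrac12(\DB_n^2-\Dt)\sigma\sigma'+O(h^3).
\]
Together with \eqref{eq:lk}, this gives $\delta_n=O(h^3)$. So the two
schemes are $\Dt^{1/2}$-compatible. By Proposition~\ref{prop:comp} and
Theorem~\ref{thm:quoted}(i), $E\norm{u_\Dt-u(T)}_{1,\phi}\to0$. The
theorem follows by summing \eqref{eq:dyadic} over the step sizes
$2^{-j}\Dt$, $j\ge0$.
\end{proof}

For a deterministic source, we use Lemma~\ref{lem:step} with $q=1$.

\begin{theorem}\label{thm:det}
Assume \eqref{eq:ass}, and let $u_0$ have finite total variation. Let
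$u$ be the entropy solution of \eqref{eq:BL}, and let $u^n$ be given by
\eqref{eq:Strang}. Then
\[
 \max_{0\le n\le N}\norm{u(t_n)-u^n}_{L^1(\R)}\le C\Dt^2,
\]
where $C$ depends only on $f,g,T$, $\norm{u_0}_\infty$, and the total
variation of $u_0$.
\end{theorem}

\begin{proof}
Compare \eqref{eq:Strang} with the same method at step $\Dt/2$. Here
\[
 \Phi_n=\tilde\Phi_n=e^{t_ng},\quad\Lambda_N\le C,\quad
 \theta_n=\eta,\quad H_n\le C\Dt,\quad A_N\le C\Dt^2 .
\]
Since $\Gamma_t=e^{\tau g}$ and $\Psi_t=e^{(\Dt-\tau)g}$, with $\tau$
as above, the midpoint rule gives $\delta_n\le C\Dt^3$. Let
$d_n=\dist_{1,\alpha(t_n)}(y^n,\zon(\alpha(t_n),A_n))$. Keeping the
matrix $b$ fixed, as in \eqref{eq:rec}, Lemma~\ref{lem:step} yields
\begin{equation}\label{eq:detstep}
 \dist_{1,\beta}\bigl(y(t),\zon(\beta,A_{n+1})\bigr)\le
 (1+C\Dt)d_n+C\norm{Z^n}_1+C\Dt^2(\Dt+c_n).
\end{equation}
By \eqref{eq:ZLip} and \eqref{eq:yY}, it follows that
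$\norm{Y(t)}_1\le C(d_n+\Dt^2)$ throughout the step.

For $i$ live at $t_n$, write
\[
 Z_i^n=O(\Dt^3)
 +\eps_i\int(\tilde k_t-k_t)\bigl(\tilde m_i^\circ(t)
 -\tilde m_i(t_n)\bigr)dt
 +\eps_i\int k_t(\tilde m_i^\circ-m_i^\circ)\,dt .
\]
The first integral is $O(\Dt^2(c_n+V_{n,i}))$, where $V_{n,i}$ is the
variation of $\tilde m_i$ during step $n$. By Lemma~\ref{lem:m},
$\tilde m_i$ is bounded, and its negative variation on $[0,T]$ is at
most $C\sum_n(c_n+H_n)\le C$. Hence $\sum_nV_{n,i}\le C$. In the second
integral, $k_t=O(\Dt)$ is constant in time, and
\[
 \tilde m_i^\circ-m_i^\circ
 =-\sum_{j\le i,\ j\text{ survivor}}\alpha_j(t_n)\dot Y_j+O(\Dt).
\]
So that integral is $O(\Dt(d_n+\Dt^2))$. Now \eqref{eq:detstep} becomes
\[
 d_{n+1}\le(1+C\Dt)d_n+C\Dt^2\Bigl(\Dt+c_n+\eta\sum_iV_{n,i}\Bigr).
\]
Thus $d_N\le C\Dt^2$ and $\norm{Y(T)}_1\le C\Dt^2$. By
Lemma~\ref{lem:back}, the two approximations differ by at most $C\Dt^2$
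in $L^1(\R)$. Sum over the step sizes $2^{-j}\Dt$, and use
Theorem~\ref{thm:quoted}(ii) and Fatou's lemma.
\end{proof}

\begin{remark}
If $\sigma$ has compact support, or in the case of \eqref{eq:BL}, the
solution and its approximations stay in a fixed bounded interval. The
theorems then hold for every smooth flux, including that of Burgers'
equation.
\end{remark}

It remains to show that the exponents are optimal. By an
\emph{$N$-stage splitting} we mean an operator
\[
 \mathcal M=\kappa_N\,\scl(\ell_N)\cdots
 \kappa_1\,\scl(\ell_1)\,\kappa_0,
\]
where $\ell_j\ge0$ and the $\kappa_j$ are increasing homeomorphisms of
$\R$. They may depend measurably on $\omega$ in any way, but not on the
initial function.

\begin{theorem}\label{thm:lower}
There are $f,\sigma,g$ satisfying \eqref{eq:ass}, data $u_0^z$,
$0<z<T$, bounded by $1$ and of total variation $2$, and a constant
$c>0$ with the following property. For every $N\ge1$ and every
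$N$-stage splitting $\mathcal M$,
\[
 \sup_zE\norm{u^z(T)-\mathcal Mu_0^z}_{1,\phi}\ge
 \begin{cases}
 cN^{-3/2}&\text{if $u^z$ solves \eqref{eq:SBL}},\\
 cN^{-2}&\text{if $u^z$ solves \eqref{eq:BL}}.
 \end{cases}
\]
\end{theorem}

\begin{proof}
Let $f$ be convex, with $f(u)=u^2/2$ on $[-1,1]$. Let
$\sigma\in C_c^\infty((-1,1))$ equal $1$ on $[-\frac12,\frac12]$, and
let $g(u)=1-u^2$ on $[-1,1]$. Let $u_0^z$ take the values $1,0,-1$ from
left to right, with jumps at $\mp z/2$.

\textit{1.~The exact solution.} The outer states are fixed. The middle
state $W$ solves $dW=\sigma(W)\,dB$, respectively $\dot W=g(W)$, with
$W(0)=0$. The shocks have speeds $(W\pm1)/2$, so they meet at time $z$
and then stand still. This description follows by passing to the limit
in the Godunov splitting, using Theorem~\ref{thm:quoted}. Therefore
\[
 \int_{-T}^Tu^z(T,x)\,dx=V(z):=\int_0^zW(t)\,dt .
\]

\textit{2.~The approximation.} Fix $\omega$. Under $\mathcal M$ the two
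jumps remain decreasing and move with speeds that are constant in each
stage, until they merge. The values of $z$ for which they merge in a
given stage, or never, form an interval. On each of these $N+1$
intervals, the final positions are affine in $z$. Allowing for
crossings of $x=\pm T$, the function
$\Pi(z)=\int_{-T}^T\mathcal Mu_0^z\,dx$ is piecewise affine with at
most $5(N+1)$ pieces. As $\phi$ is positive, it suffices to bound
$E\int_0^T\abs{V-\Pi}\,dz$ from below.

\textit{3.~Second differences.} Let
$p_0=P(\sup_{[0,T]}\abs B<\frac12)>0$ and $\ell=p_0T/(60(N+1))$. Write
$\Delta^2V(z)=V(z)-2V(z+\ell)+V(z+2\ell)$. Choose $z$ uniformly in
$(0,T/2)$, independently of $\omega$. Then $\Delta^2\Pi(z)\ne0$ with
probability at most $20(N+1)\ell/T=p_0/3$.

Consider \eqref{eq:SBL}. On an event of probability $p_0$ we have
$W=B$. There $\Delta^2V(z)$ coincides with
$\int_z^{z+\ell}(B(t+\ell)-B(t))\,dt$, a centered Gaussian variable of
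variance $2\ell^3/3$. For small $c>0$, this variable is less than
$c\ell^{3/2}$ in modulus with probability at most $p_0/3$. Thus
$\abs{\Delta^2(V-\Pi)(z)}\ge c\ell^{3/2}$ with probability at least
$p_0/3$. For \eqref{eq:BL}, $W=\tanh t$, so $\Delta^2V\ge c\ell^2$ for
all $z$. In both cases the assertion follows from
\[
 \int_0^{T/2}\abs{\Delta^2(V-\Pi)}\,dz
 \le4\int_0^T\abs{V-\Pi}\,dz .\qedhere
\]
\end{proof}

\section{Appendix}
\subsection{Proof of Proposition~\ref{prop:flow}}
Suppose $x_{n+1}=(1+a_n)x_n+b_n$, where $x_0$ is deterministic,
$a_n,b_n$ are $\fcal_{t_{n+1}}$-measurable, and, for all $p\ge2$,
\begin{gather*}
 E_n\abs{a_n}^p\le C_p\Dt^{p/2},\qquad\abs{E_na_n}\le C\Dt,\\
 \nO{b_n}{p}\le C_p\rho\Dt^{1/2},\qquad\nO{E_nb_n}{p}\le C_p\rho\Dt .
\end{gather*}
Split each increment into its conditional mean and a martingale
difference. The Burkholder--Davis--Gundy and Minkowski inequalities
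give
\[
 \nO{\max_{l\le n}\abs{x_l}}{p}^2
 \le C_p(x_0^2+\rho^2)+C_p\Dt\sum_{l<n}\nO{x_l}{p}^2 .
\]
By Gr\"onwall's inequality,
\begin{equation}\label{eq:linear}
 \nO{\max_n\abs{x_n}}{p}\le C_p(\abs{x_0}+\rho).
\end{equation}

Fix $v\in J$ and let $G=\Gamma^n-\id$. It is independent of
$\fcal_{t_n}$, with $\norm G_{C^4}\le CH_n$ and
$\norm{EG}_{C^4}\le C\Dt$. We apply \eqref{eq:linear} with $\rho=1$ to
the following sequences in turn. For $\Phi_n(v)$, take $a_n=0$ and
$b_n=G(\Phi_n)$. For $1/\Phi_n'(v)$, take $a_n=(1+G'(\Phi_n))^{-1}-1$
and $b_n=0$. For $\Phi_n^{(l)}(v)$, $l=1,\dots,4$, take
$a_n=G'(\Phi_n)$. Then $b_n$ is a sum of terms $G^{(j)}(\Phi_n)$,
$2\le j\le l$, multiplied by polynomials in derivatives of $\Phi_n$ of
order less than $l$, which have already been bounded. The same applies
to $\tilde\Phi_n$.

The difference $D_n=\Phi_n-\tilde\Phi_n$ satisfies $D_0=0$ and
\[
 D_{n+1}=D_n+D_n\int_0^1G'(\tilde\Phi_n+rD_n)\,dr
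 +(\Gamma^n-\tilde\Gamma^n)\circ\tilde\Phi_n .
\]
Differentiate $l\le3$ times, and take the integral as $a_n$. Each term
of $b_n$ is of one of two kinds. It contains a derivative of $G$ of
order at most four and a factor $D_n^{(j)}$ with $j<l$, or it contains
a derivative of $\Gamma^n-\tilde\Gamma^n$ of order at most three. The
other factors, and the points of evaluation, are
$\fcal_{t_n}$-measurable with bounded moments. By (H3) and induction on
$l$, \eqref{eq:linear} applies to $D_n^{(l)}(v)$ with $\rho=\zeta$.

These bounds are uniform in $v\in J$. The proposition follows from
$\sup_J\abs F\le C\int_J(\abs F+\abs{F'})\,dv$ and Minkowski's
inequality.\qed

\end{document}
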